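\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}{Observation}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\etal}{\textit{et~al.}}

\title{Barrier Coverage with Non-uniform Lengths:\\ A Short Proof of a Better Approximation Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{barrier coverage} problem, $n$ sensors on a line must be relocated, with the least possible total movement, so that their ranges cover a segment $[0,L]$. Let $\rho$ be the largest sensor radius divided by the smallest. Gaspers, Gudmundsson, Mestre and R\"ummele (ISAAC 2017) gave a $((2+\varepsilon)\rho+2/\varepsilon)$-approximation that runs in $O(n^3/\varepsilon^2)$ time. It is based on solutions that keep the sensors in their initial order.

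We replace their case analysis by one counting argument, which shows that keeping the order loses a factor of at most $\rho+2$. This gives a short proof of their theorem and answers their question of whether the loss is $\rho+O(1)$. The resulting algorithm finds a $(1+\eta)(\rho+2)$-approximation in $O(\eta^{-1}n^2\log n)$ time.
\end{abstract}

\section{Introduction}

A network of sensors detects every intruder crossing a boundary if each point of the boundary is within range of some sensor~\cite{KLA}. Mobile sensors can close the gaps left by an imprecise deployment. Movement drains their batteries, so it should be kept small.

We study the one-dimensional problem. Sensor $i\in\{1,\dots,n\}$ starts at $x_i\in\mathbb{R}$ and has radius $r_i>0$. A \emph{solution} assigns positions $y_i$ such that the intervals $[y_i-r_i,y_i+r_i]$ cover the \emph{barrier} $[0,L]$. We want to minimize $\cost(y)=\sum_i|y_i-x_i|$. We assume $0<L\le\sum_i2r_i$, so that a solution exists, and write $\rho=\max_i r_i/\min_i r_i$. Running times count arithmetic operations and comparisons.

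\subsection{Our Results and Related Work}

We give a self-contained proof of the approximation theorem of Gaspers \etal~\cite{GGMR}, in the following stronger form.

\begin{theorem}\label{thm:main}
For every $0<\eta\le1$, a $(1+\eta)(\rho+2)$-approximate solution can be computed in $O(\eta^{-1}n^2\log n)$ time. In particular, for every $\varepsilon>0$, a $((2+\varepsilon)\rho+2/\varepsilon)$-approximate solution can be computed in $O(n^2\log n)$ time, independently of $\varepsilon$.
\end{theorem}

\paragraph*{The Min-Sum model.}
For equal radii, Czyzowicz \etal~\cite{Czy} solved the problem in $O(n^2)$ time, and Andrews and Wang~\cite{AW} in $O(n\log n)$ time. For arbitrary radii it is NP-hard to approximate within a constant~\cite{Czy}, and even within $\rho^{1-\varepsilon}$~\cite{GGMR}. Benkoczi \etal~\cite{BFGT} studied approximation when the sensors start outside the barrier. Recent papers treat the related task of making a family of intervals connected~\cite{HHOWW,HD}.

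The closest work is~\cite{GGMR}, and we know of no other proof of its approximation bound. We keep its plan: show that some order-preserving solution is cheap, and then approximate the best such solution by dynamic programming over rounded costs. Its hardness and parameterized results are not revisited here.

The difficulty lies in the first step. Gaspers \etal{} sort an optimal solution by swapping neighbours. Five structural observations and a charging argument with four cases give the factor $3\rho+4$. A second charging scheme, which they sketch, gives $(2+\varepsilon)\rho+2/\varepsilon$. They also show that their swaps can lose a factor close to $2\rho$.

We do not swap sensors. We cut the barrier into pieces, reorder all the pieces at once, and count the sensors that pass each point of the line. Integrating such a count is the standard way to evaluate a transport cost in one dimension~\cite{Val}.

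In the second step we index the dynamic program of~\cite{GGMR} by position instead of budget, which turns it into a one-line recurrence. The rounding unit in~\cite{GGMR} depends on the unknown optimum, so we also show how to find a suitable unit. For this we use a search with an approximate test, as in Hassin's scheme for restricted shortest paths~\cite{Has}.

\paragraph*{The Min-Max and Min-Num models.}
The largest single movement can be minimized in $O(n^2\log n)$ time for arbitrary radii~\cite{CGLW}. Minimizing the number of moved sensors takes polynomial time for equal radii and is NP-hard in general~\cite{MNO}.

\section{Order-Preserving Approximations}

Number the sensors so that $x_1\le\dots\le x_n$. A \emph{chain} is a sequence of sensors of increasing index, each with a position, such that the left end of the first is at most $0$, and the left end of every other one is at most the right end of its predecessor. Sensors outside the chain do not move. The \emph{reach} of a chain is the right end of its last sensor, or $0$ if it is empty. A chain is \emph{complete} if its reach is at least $L$.

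A complete chain is a solution, since $t\in[0,L]$ is covered by the first sensor whose right end is at least $t$. Complete chains are a convenient form of the order-preserving solutions of~\cite{GGMR}. Indeed, in a shortest complete subchain the left ends and the right ends strictly increase, and hence so do the centres.

Section~\ref{sec:quality} shows that a cheap complete chain exists, and Section~\ref{sec:algorithm} shows how to find one.

\subsection{Quality of Order-Preserving Solutions}\label{sec:quality}

The idea is to choose a chain in which the sensors that move right do not overlap. If many of them pass a point, then they carry a lot of length past it. An optimal solution will have to carry a comparable length past that point, and each of its sensors carries at most $\rho$ times as much as one of ours.

Fix an optimal solution $y$ and a minimal set of sensors that covers the barrier in $y$. In this subsection we use only these sensors, renumbered $1,\dots,m$ in the same order. By minimality, each of their intervals in $y$ meets the barrier, and none contains another. Scale the line so that $1\le r_i\le\rho$, and put
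\[
 d_i=y_i-x_i,\qquad e_i=y_i+r_i .
\]

Cut the barrier into segments $P_1,\dots,P_m$ with disjoint interiors, such that sensor $i$ covers $P_i$ in $y$. Now lay these segments out again in index order. Then $P_i$ lands on $[b_{i-1},b_i]$, where
\[
 b_i=|P_1|+\dots+|P_i|,\qquad b_0=0,\qquad b_m=L .
\]
Move each sensor $i$ from $x_i$ by the least amount that makes it cover $[b_{i-1},b_i]$. The resulting positions $\hat y_i$ form a complete chain in which every sensor satisfies
\begin{equation}\label{eq:box}
 \min\{x_i,\;b_{i-1}+r_i\}\;\le\;\hat y_i\;\le\;\max\{x_i,\;b_i-r_i\}.
\end{equation}

From now on, let $\hat y$ be a \emph{cheapest} complete chain that uses a subset of $\{1,\dots,m\}$ and satisfies~\eqref{eq:box}. It exists by compactness. Write $\hat e_i=\hat y_i+r_i$, and let $R$ be the set of sensors with $\hat y_i>x_i$. By~\eqref{eq:box}, we have $\hat e_i\le b_i$ for all $i\in R$.

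\begin{obs}\label{obs:spread}
If $i,k\in R$ and $i<k$, then $\hat e_k\ge\hat e_i+2$.
\end{obs}

\begin{proof}
Otherwise the left end of $k$ is strictly less than $\hat e_i$. Drop the sensors between $i$ and $k$ from the chain and move $i$ slightly to the left. This gives a cheaper complete chain satisfying~\eqref{eq:box}.
\end{proof}

Each sensor $k\in R$ will pay for the first $|d_k|$ units of its own movement, which take its right end up to
\[
 t_k=x_k+r_k+|d_k|\;\ge\;e_k\;\ge\;0 .
\]
Movement beyond $t_k$ will be charged to the sensors $j\le k$ that extend past $t_k$ in $y$. Such a sensor cannot extend far past $t_k$ unless it has moved far itself. Put $w_j=\min\{d_j,\rho-1\}$.

\begin{obs}\label{obs:window}
If $j\le k$ and $e_j>t_k$, then $e_j-t_k\le d_j+w_j$. In particular, $d_j>0$.
\end{obs}

\begin{proof}
Since $x_j\le x_k$, we have $e_j-t_k\le d_j+(r_j-r_k-|d_k|)$. The term in parentheses is at most $\rho-1$. Moreover, $e_j>e_k$ and the interval of $j$ in $y$ does not contain that of $k$, so $y_j-r_j>y_k-r_k$. Thus $r_j-r_k<y_j-y_k\le d_j-d_k$, and the term in parentheses is also at most $d_j$.
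\end{proof}

\begin{lemma}\label{lem:quality}
The complete chain $\hat y$ satisfies $\cost(\hat y)\le(\rho+2)\,\cost(y)$.
\end{lemma}

\begin{proof}
Let $N(t)$ be the number of sensors $k\in R$ with $t_k<t<\hat e_k$. Then
\begin{equation}\label{eq:integral}
 \sum_{k\in R}\bigl(\hat y_k-x_k-|d_k|\bigr)=\sum_{k\in R}(\hat e_k-t_k)\le\int N(t)\,dt .
\end{equation}
Fix $t$ with $N(t)\ge1$, and let $k$ be the largest index counted by $N(t)$. We have
\[
 2\bigl(N(t)-1\bigr)\;<\;\hat e_k-t\;\le\;b_k-t\;\le\sum_{j\le k:\ e_j>t}\min\{e_j-t,\;2\rho\}.
\]
The first inequality follows from Observation~\ref{obs:spread}. For the last one, note that $P_1,\dots,P_k$ have total length $b_k$, of which at most $t$ lies in $[0,t]$. The part of $P_j$ beyond $t$ is empty if $e_j\le t$, and otherwise has length at most $\min\{e_j-t,2\rho\}$.

The sum on the right is positive, so it has at least one term. By Observation~\ref{obs:window}, each of its indices $j$ satisfies $0<e_j-t<d_j+w_j$. Hence
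\begin{equation}\label{eq:charge}
 N(t)\;\le\sum_{j:\ 0<e_j-t<d_j+w_j}\Bigl(1+\min\Bigl\{\frac{e_j-t}{2},\;\rho\Bigr\}\Bigr).
\end{equation}
This also holds when $N(t)=0$.

Now integrate~\eqref{eq:charge} over $t$. Only sensors with $d_j>0$ contribute, and for these $0\le w_j\le d_j$. Substituting $s=e_j-t$, the contribution of $j$ is at most
\[
 \int_0^{2w_j}\Bigl(1+\frac s2\Bigr)ds+\int_{2w_j}^{d_j+w_j}(1+\rho)\,ds
 =w_j(w_j+2)+(d_j-w_j)(\rho+1)\le(\rho+1)\,d_j ,
\]
because $w_j+2\le\rho+1$. So, by~\eqref{eq:integral}, the total rightward movement in $\hat y$ is at most
\[
 \sum_{k:\ \hat y_k>x_k}|d_k|\;+\;(\rho+1)\sum_{j:\ d_j>0}|d_j| .
\]

Complete chains and condition~\eqref{eq:box} are preserved when we reflect the line by $t\mapsto L-t$ and reverse the numbering. The leftward movement therefore obeys the same bound, with the sums taken over $\hat y_k<x_k$ and $d_j<0$. Adding the two bounds proves the lemma.
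\end{proof}

Lemma~\ref{lem:quality} is tight up to its additive constant: Gaspers \etal~\cite[Section~2.1]{GGMR} give instances on which the ratio of the best order-preserving solution to the optimum tends to $\rho$.

\subsection{Computing Good Order-Preserving Solutions}\label{sec:algorithm}

We return to all $n$ sensors. Let $C$ be the minimum cost of a complete chain. If the initial positions cover the barrier, which we can check in $O(n\log n)$ time, there is nothing to do. So assume that they do not; then $C>0$.

As in~\cite{GGMR}, for $q>0$ we define the \emph{rounded cost} of a chain $y$ to be $\sum_i\lceil|y_i-x_i|/q\rceil$. It lies between $\cost(y)/q$ and $\cost(y)/q+n$.

\begin{lemma}\label{lem:dp}
Given $q>0$ and an integer $K\ge1$, in $O(nK)$ time we can decide whether some complete chain has rounded cost at most $K$ and, if so, find one of minimum rounded cost.
\end{lemma}

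\begin{proof}
Let $f_i(t)$ be the least rounded cost of a chain that uses a subset of $\{1,\dots,i\}$ and has reach at least $t$. Thus $f_0(t)$ is $0$ for $t\le0$ and $\infty$ for $t>0$. Such a chain either omits sensor $i$ or ends with it at some position $p$, so
\[
 f_i(t)=\min\Bigl\{f_{i-1}(t),\ \min_{p\ge t-r_i}\bigl(f_{i-1}(p-r_i)+\lceil|p-x_i|/q\rceil\bigr)\Bigr\}.
\]
Treat all values above $K$ as $\infty$. Each $f_i$ is nondecreasing, so it becomes a step function with $O(K)$ breakpoints. The function $p\mapsto\lceil|p-x_i|/q\rceil$ also has $O(K)$ breakpoints. Store each function as a sorted list of breakpoints, with its values at and between them. Shifts, sums, suffix minima and pointwise minima then take one scan each, so $f_i$ is obtained from $f_{i-1}$ in $O(K)$ time. If $f_n(L)$ is finite, we recover the chain by tracing back through the recurrence.
\end{proof}

To choose $q$ we need an estimate of $C$.

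\begin{obs}\label{obs:scale}
In $O(n\log n)$ time we can list $O(n\log n)$ positive numbers, one of which lies in $[C,2C]$.
\end{obs}

\begin{proof}
Sort $0$, $L$ and the $2n$ initial interval ends, and call the $2n+1\le3n$ consecutive differences \emph{gaps}. Let $g$ be the largest gap that is at most $C$, or $0$ if there is none.

In a cheapest complete chain, consider a sensor that moves right. Its right end coincides with the left end of its successor, or with $L$ if it is last, since otherwise it could move less. These two points started at most $C$ apart. So only gaps of length at most $g$ separated them, and they started at most $3ng$ apart. The signed displacement of the sensor thus exceeds that of its successor (or $0$, if it is last) by at most $3ng$.

By backward induction along the chain, no sensor moves right by more than $3n^2g$. The same holds for moves to the left, so $g\le C\le3n^3g$. It therefore suffices to list $2^hg'$ for all positive gaps $g'$ and all integers $0\le h\le\lceil\log_2(3n^3)\rceil$.
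\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To \emph{test} a number $U>0$, run Lemma~\ref{lem:dp} with $q=\eta U/(2n)$ and $K=\lceil2n/\eta\rceil+n$. This takes $O(n^2/\eta)$ time. A cheapest complete chain has rounded cost at most $C/q+n$. Hence the test finds a chain whenever $U\ge C$, and any chain it finds costs at most $C+nq=C+\eta U/2$.

Sort the list of Observation~\ref{obs:scale}. Its largest entry passes the test. By bisection, $O(\log n)$ tests find an entry $U$ that passes and whose predecessor, if there is one, fails. This does not require the outcomes to be monotone. A failing entry is less than $C$, and some entry lies in $[C,2C]$, so $U\le2C$. The chain found for $U$ therefore costs at most $(1+\eta)C$. By Lemma~\ref{lem:quality}, this is at most $(1+\eta)(\rho+2)$ times the optimum.

For the second statement take $\eta=1/2$. Since $\rho\ge1$ and $\varepsilon+2/\varepsilon\ge2\sqrt2>5/2$,
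\[
 \tfrac32(\rho+2)\;\le\;2\rho+\tfrac52\;<\;(2+\varepsilon)\rho+2/\varepsilon .\qedhere
\]
\end{proof}

\section{Conclusion}

Counting the sensors that pass each point shows that preserving the order loses a factor of at most $\rho+2$. This implies the approximation theorem of~\cite{GGMR} and settles the first open problem of that paper. We leave two questions.

\begin{enumerate}
 \item What is the smallest constant $c$ such that the loss is always at most $\rho+c$?
 \item Can a polynomial-time algorithm that reorders the sensors achieve a ratio of $o(\rho)$? The $\rho^{1-\varepsilon}$ hardness bound does not rule this out.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AW}
A.~M. Andrews and H.~Wang.
Minimizing the aggregate movements for interval coverage.
\emph{Algorithmica} 78, 2017. arXiv:1412.2300.

\bibitem{BFGT}
R.~Benkoczi, Z.~Friggstad, D.~Gaur and M.~Thom.
Minimizing total sensor movement for barrier coverage by non-uniform sensors on a line.
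In \emph{ALGOSENSORS}, 2015.

\bibitem{CGLW}
D.~Z. Chen, Y.~Gu, J.~Li and H.~Wang.
Algorithms on minimizing the maximum sensor movement for barrier coverage of a linear domain.
\emph{Discrete \& Computational Geometry} 50, 2013. arXiv:1207.6409.

\bibitem{Czy}
J.~Czyzowicz, E.~Kranakis, D.~Krizanc, I.~Lambadaris, L.~Narayanan, J.~Opatrny, L.~Stacho, J.~Urrutia and M.~Yazdani.
On minimizing the sum of sensor movements for barrier coverage of a line segment.
In \emph{ADHOC-NOW}, 2010.

\bibitem{GGMR}
S.~Gaspers, J.~Gudmundsson, J.~Mestre and S.~R\"ummele.
Barrier coverage with non-uniform lengths to minimize aggregate movements.
In \emph{ISAAC}, LIPIcs 92, 37:1--37:13, 2017. arXiv:1709.10285.

\bibitem{HHOWW}
T.~Hanaka, N.~Honorato-Droguett, H.~Ono, S.~Wolf and A.~Wolff.
Moving geometric objects to render their intersection graph connected or locally dense.
arXiv:2609.22958, 2026.

\bibitem{Has}
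R.~Hassin.
Approximation schemes for the restricted shortest path problem.
\emph{Mathematics of Operations Research} 17, 1992.

\bibitem{HD}
N.~Honorato-Droguett.
Linear-time transformations between connectivity maintenance and points spreading on linear and cyclic domains.
arXiv:2608.22219, 2026.

\bibitem{KLA}
S.~Kumar, T.~H. Lai and A.~Arora.
Barrier coverage with wireless sensors.
In \emph{MobiCom}, 2005.

\bibitem{MNO}
M.~Mehrandish, L.~Narayanan and J.~Opatrny.
Minimizing the number of sensors moved on line barriers.
In \emph{IEEE WCNC}, 2011.

\bibitem{Val}
S.~S. Vallender.
Calculation of the Wasserstein distance between probability distributions on the line.
\emph{Theory of Probability and Its Applications} 18, 1974.

\end{thebibliography}

\end{document}
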